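\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Sliding slabs in invariant FPP]{Sliding slabs: a simpler proof of the fluctuation bound for rotationally invariant first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Armstrong and Bou-Rabee showed that, in rotationally invariant first-passage percolation in any dimension~$d\geq2$, the passage time over a distance~$n$ is exponentially concentrated around~$\mu n$ on a scale~$n^{\frac12(1-\varepsilon)}$. We give a simpler proof of their theorem, in its full generality. It compares resampling the noise in a slab with translating the noise along the slab, and it gains on the Efron--Stein inequality through a telescoping sum over the width of the slabs. It needs no logarithmic Sobolev or hypercontractive inequality, and no earlier quantitative estimate on passage times.
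\end{abstract}
\maketitle

\section{Introduction}

A positive random density~$\rho$ on~$\R^d$, with~$d\geq2$, assigns to each rectifiable curve~$\pi$ the \emph{cost}~$\int_\pi\rho(x)\,|dx|$. The example to keep in mind is~$\rho=\psi(\chi*\omega)$. Here~$\omega$ is Gaussian white noise, the kernel~$\chi$ is smooth, radial and zero outside the unit ball, and~$\psi$ is continuous and bounded away from zero and infinity. The \emph{passage time}~$T(u,v)$ is the infimum of the costs of the curves from~$u$ to~$v$, and the \emph{time constant} is~$\mu\coloneqq\lim_{s\to\infty}\E[T(0,se_1)]/s$. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Armstrong and Bou-Rabee~\cite{AB}]\label{thm:main}
Let~$\rho=\psi(\chi*\omega)$. For some~$\varepsilon>0$ and~$C<\infty$,
\begin{equation}\label{eq:main}
\E\Bigl[\exp\Bigl(\frac{|T(0,x)-\mu|x||}{C|x|^{\frac12(1-\varepsilon)}}\Bigr)\Bigr]\leq2\qquad\text{whenever }|x|\geq1\,.
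\end{equation}
\end{theorem}

The point of~\eqref{eq:main} is that the exponent is below~$\frac12$. For lattice models, Kesten~\cite{Kesten} bounded the variance by~$C|x|$. Benjamini, Kalai and Schramm~\cite{BKS} gained a logarithm for two-valued weights by hypercontractivity, and~\cite{BR,DHS} did so for general weights. Basu, Sidoravicius and Sly~\cite{BSS23,BSS} gained a power for a class of rotationally invariant planar models, by proving on many scales that geodesics are chaotic.

Armstrong and Bou-Rabee found a much shorter argument, which propagates the exponential moment in~\eqref{eq:main} from one length to a larger one. Its central step is an improvement of the Efron--Stein bound. They cut space into slabs and the slabs into randomly shifted blocks, approximate each block by a variable with finitely many values, and estimate the variance lost in this approximation. They then average over translated endpoints and apply an inequality of Bena\"im and Rossignol~\cite{BR}, which rests on a logarithmic Sobolev inequality. They also need, as inputs, Gaussian concentration on the scale~$|x|^{1/2}$ and the rate of convergence of the mean due to Howard and Newman~\cite{HN}.

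We keep the outline of~\cite{AB} and replace its central step. Our independent variables are entire slabs, and we use the fact that the noise in one slab can be translated along that slab without changing the joint law. This removes the blocks, the estimate of the lost variance, the averaging and the inequality of~\cite{BR}. We also argue by contradiction at a record length, where the law of large numbers can take the place of both quantitative inputs. The resulting proof is self-contained apart from textbook facts. It gives no explicit value of~$\varepsilon$.

\subsection{General densities}

We work under the general hypothesis of~\cite{AB}, which covers the example above.

\begin{assumption}\label{ass}
The noise~$\omega$ on~$\R^d$, with~$d\geq2$, is either Gaussian white noise or a homogeneous Poisson process, and~$\rho(\omega,x)$ is a Borel function of~$(\omega,x)$ such that:
\begin{enumerate}
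\item $\rho(\omega,x)$ depends only on the restriction of~$\omega$ to the closed unit ball around~$x$;
\item $\rho$ takes its values in a compact subset of~$(0,\infty)$;
\item $\rho(\omega\circ g^{-1},gx)=\rho(\omega,x)$ for all orientation-preserving isometries~$g$.
\end{enumerate}
\end{assumption}

\begin{theorem}[{\cite[Theorem~1.2]{AB}}]\label{thm:general}
Every density satisfying Assumption~\ref{ass} satisfies~\eqref{eq:main} for some~$\varepsilon>0$ and~$C<\infty$.
\end{theorem}

\subsection{Proof overview}

Dividing~$\rho$ by~$\mu$, we take~$\mu=1$ throughout. Let~$X_s\coloneqq T(0,se_1)-s$, and let~$q(s)$ be the infimum of the~$\theta>0$ with~$\E[e^{|X_s|/\theta}]\leq2$. If the theorem fails, there are lengths~$N\to\infty$ and exponents~$\alpha\to\frac12$ such that, with~$Q\coloneqq q(N)$,
\begin{equation}\label{eq:record}
q(s)\leq Q_s\coloneqq Q\,(s/N)^\alpha\qquad\text{for }0<s\leq N\,.
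\end{equation}
We deduce that~$\E[e^{|X_N|/Q}]\to1$, although this expectation equals~$2$. The transverse unit that goes with a length~$\ell$ is~$w_\ell\coloneqq(\ell Q_\ell)^{1/2}$, since a detour of this width adds about~$Q_\ell$ to the Euclidean length.

\emph{Step 1 (Section~\ref{sec:slab}).} Near-geodesics across a slab of width~$\ell$ stay in a tube of radius of order~$w_\ell$. Their passage times, in units of~$Q_\ell$, are nearly Lipschitz functions of the endpoints, in units of~$w_\ell$. We prove only qualitative forms of these facts. The arguments are adapted from~\cite[Sections~4 and~5]{AB}, and the use of curvature to confine geodesics is due to Newman and Piza~\cite{NP}.

\emph{Step 2 (Section~\ref{sec:chain}).} An event that is unlikely at a fixed place occurs at few of the places visited by a minimizing path. We get this, and the uniform integrability of~$e^{|X_N|/Q}$, from one estimate in the spirit of greedy lattice animals~\cite{CGGK}. It does the work of~\cite[Lemmas~2.4 and~4.3]{AB}.

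\emph{Step 3 (Section~\ref{sec:gain}).} We show that~$\Var[X_s]=o(Q_s^2)$ for~$s$ a small multiple of~$N$. This is the new part of the proof. Cut the segment~$[0,se_1]$ by~$K$ slabs of width~$\ell=s/K$. In units of~$Q_s^2$, let~$\cR_K$ be the Efron--Stein sum of~$X_s$ over these slabs. Let~$\cS_K(h)$ be the analogous sum in which each slab is slid sideways by~$h$ instead of being resampled. For every~$\delta>0$ we find~$\theta$, $H$ and~$M$, independent of~$K$, such that, for each fixed~$K$ and for~$N$ large,
\begin{align}
\cR_K&\leq C\,,\tag{a}\label{eq:a}\\
\cS_K(h)&\leq\delta\qquad\text{for }|h|\leq\theta w_\ell\,,\tag{b}\label{eq:b}\\
\cR_K&\leq\delta+2\sum_{m=1}^M\cS_K(mHw_\ell)\,.\tag{c}\label{eq:c}
\end{align}
The bound~\eqref{eq:a} holds because~$\alpha\to\frac12$. By~\eqref{eq:b}, short slides have little effect. By~\eqref{eq:c}, long slides control resampling: among many disjoint tubes in a fresh slab, one is almost as fast as the tube used before. Orthogonality gives, for every integer~$k\geq2$,
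\begin{equation}\tag{d}\label{eq:d}
\cS_{kK}(h)\leq\cS_K(h)+8(\cR_{kK}-\cR_K)\,.
\end{equation}
For~$k$ large, the slides that are long for the narrow slabs are short for the wide ones. Hence
\begin{equation}\label{eq:telescope}
\Var[X_s]/Q_s^2\leq\cR_{kK}\leq3\delta+16M(\cR_{kK}-\cR_K)\,.
\end{equation}
The differences telescope along~$K=k,k^2,\ldots$, and so, by~\eqref{eq:a}, one of them is small.

Selecting a scale by an orthogonal expansion is an idea that Chatterjee~\cite{Chatterjee} used for the random field Ising model. Su~\cite[Section~3.1]{Su} telescopes Efron--Stein sums over nested partitions, as we do, and concludes by playing a normal approximation against a boundedness condition. The idea is also close to Tsirelson's theory of classical noises~\cite{Tsirelson}. The insensitivity of passage times to small translations was first exploited in~\cite{BKS}. What we add is the comparison of resampling with sliding, in~\eqref{eq:c} and~\eqref{eq:d}.

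\emph{Step 4 (Section~\ref{sec:mean}).} If crossing a slab took nearly the same excess time everywhere, a long path would pay this excess in each slab, and~$\mu$ would exceed one. Thus a small variance forces a small mean. This is the argument of~\cite[Lemma~7.1]{AB}, with the number of slabs sent to infinity so that no rate of convergence is needed.

\subsection{Notation and conventions}

Fix~$\Lambda\geq2$ with~$\Lambda^{-1}\leq\rho\leq\Lambda$. Constants~$c,C>0$ depend only on~$d$ and~$\Lambda$, unless other arguments are displayed. We write~$x=(x\cdot e_1,x^\perp)$ and
\[
X(u,v)\coloneqq T(u,v)-|v-u|\,,\qquad G(u,v)\coloneqq T(u,v)-(v-u)\cdot e_1\,.
\]
Both are~$(\Lambda+1)$-Lipschitz in each argument. The variable~$X(u,v)$ has the law of~$X_{|v-u|}$, the function~$G$ satisfies the triangle inequality, and
\begin{equation}\label{eq:curv}
G(u,v)-X(u,v)=\frac{|v^\perp-u^\perp|^2}{|v-u|+(v-u)\cdot e_1}\qquad\text{if }(v-u)\cdot e_1>0\,.
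\end{equation}
A curve from~$u$ to~$v$ is a \emph{near-geodesic} if it costs at most~$T(u,v)+1$. Its subarcs are then near-geodesics, and its length is at most~$\Lambda^2|v-u|+\Lambda$. In particular, $T(u,v)$ is determined by the noise within distance~$\Lambda^2|v-u|+\Lambda+1$ of~$u$. Probability spaces are completed, which makes infima over curves measurable. The symbol~$\omega'$ always denotes an independent copy of~$\omega$.

We use the norm~$\|Y\|\coloneqq\inf\{\theta>0:\E[e^{|Y|/\theta}]\leq2\}$, so that~$q(s)=\|X_s\|$. A bound~$\|Y\|\leq C$ is equivalent to a tail bound~$\Pp[|Y|>\lambda]\leq Ce^{-c\lambda}$, and a union bound gives
\begin{equation}\label{eq:max}
\bigl\|\max_{j\leq n}|Y_j|\bigr\|\leq C\log(2n)\max_{j\leq n}\|Y_j\|\,.
\end{equation}

\subsection{Use of artificial intelligence}

This paper was written by an AI model. Unlike the proof in~\cite{AB}, the present one has not been formalized.

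\section{Preliminaries}

This section contains the law of large numbers and an estimate for sums along a random path.

\begin{lemma}\label{lem:lln}
For all~$s\geq0$, we have~$\E[X_s]\geq0$. The function~$q$ is Lipschitz, $q(0)=0$, and~$q(s)=o(s)$ as~$s\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from subadditivity, and the second from~$|X_s-X_t|\leq(\Lambda+1)|s-t|$. Since the noise is ergodic, Kingman's theorem~\cite{Kingman} gives~$X_s/s\to0$ almost surely. By bounded convergence, $\E[e^{|X_s|/(\eta s)}]\to1$ for each~$\eta>0$.
\end{proof}

The \emph{column}~$i$ consists of the \emph{sites}~$(i,k)$ with~$k\in\Z^{d-1}$. A \emph{path} is a sequence of sites~$z_0=0,z_1,\ldots,z_{K-1}$ with~$z_i$ in column~$i$, and its length is~$L\coloneqq\sum_{i\geq1}|z_i-z_{i-1}|$.

\begin{lemma}\label{lem:path}
There is~$\delta_0=\delta_0(d)>0$ with the following property. Let~$n\geq1$ be an integer, and let~$Z(z)\geq0$ be random variables indexed by the sites, such that the columns in each residue class modulo~$n$ are independent. If~$0<\delta\leq\delta_0$ and~$\E[e^{Z(z)}]\leq1+\delta^{d+1}$ for all~$z$, then every random path, however it depends on~$Z$, satisfies
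\[
\E\Bigl[\exp\Bigl(\frac1n\sum_iZ(z_i)-\delta L\Bigr)\Bigr]\leq1+C\delta\,.
\]
\end{lemma}

\begin{proof}
By convexity, it is enough to bound the mean of~$e^{-\delta L}\prod_ie^{Z(z_i)}$, with~$i$ restricted to one residue class. Write each factor as~$1+(e^{Z(z_i)}-1)$ and expand. By the triangle inequality, the result is at most
\[
1+\sum_{j\geq1}\ \sum_{a_1,\ldots,a_j}\ \prod_{m=1}^j\bigl(e^{Z(a_m)}-1\bigr)e^{-\delta|a_m-a_{m-1}|}\,,
\]
where~$a_0=0$ and~$a_1,\ldots,a_j$ run over all sites in strictly increasing columns of the class. This expression does not involve the path, and the factors of each product are independent. As~$\sum_{a\in\Z^d}e^{-\delta|a|}\leq C\delta^{-d}$, its mean is at most~$\sum_{j\geq0}(C\delta)^j$.
\end{proof}

\section{Record lengths}

A \emph{record sequence} is a sequence of pairs~$(N,\alpha)$ satisfying~\eqref{eq:record}, with~$\alpha\in[\frac25,\frac12)$, along which~$\alpha\to\frac12$ and~$Q=q(N)\to\infty$. Record lengths of a similar kind appear in~\cite{BSS23}.

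\begin{proposition}\label{prop:record}
Along any record sequence, $\E[e^{|X_N|/Q}]\to1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}, assuming Proposition~\ref{prop:record}]
Since~$X_N$ is bounded, $\E[e^{|X_N|/q(N)}]=2$ whenever~$q(N)>0$. Hence no record sequence exists.

Suppose that~$s^{-\alpha}q(s)$ is unbounded for every~$\alpha\in[\frac25,\frac12)$. By Lemma~\ref{lem:lln}, this function is continuous and at most~$Cs^{1-\alpha}$. Take~$\alpha_j\uparrow\frac12$, and let~$N_j$ be the first~$s>0$ with~$s^{-\alpha_j}q(s)=j$. Then~$(N_j,\alpha_j)$ is a record sequence, which is impossible. Thus~$s^{-\alpha}q(s)$ is bounded for some~$\alpha<\frac12$, and~\eqref{eq:main} holds with~$\varepsilon=1-2\alpha$.
\end{proof}

We fix a record sequence for the rest of the paper, and take all limits along it. By Lemma~\ref{lem:lln}, $N\to\infty$ and~$Q=o(N)$. Let~$K_0\coloneqq\lceil24d\Lambda^2\rceil$. A \emph{scale} is a length~$\ell$, varying along the sequence, such that~$\liminf\ell/N>0$ and~$\ell\leq N/K_0$ for~$N$ large. Every scale satisfies
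\[
1\ll Q_\ell\ll w_\ell\ll\ell\,,
\]
where~$a\ll b$ means~$a=o(b)$. The threshold implicit in ``for~$N$ large'' may depend on the scales and on parameters fixed beforehand. The constants~$c$ and~$C$ do not.

\section{Passage times across a slab}\label{sec:slab}

In this section we carry out Step~1. We begin by making~\eqref{eq:record} uniform in the endpoints, by chaining.

\begin{lemma}\label{lem:chaining}
Let~$0<r\leq t\leq N/(8d)$ and~$B\coloneqq[-t,t]\times[-r,r]^{d-1}$. Then
\begin{equation}\label{eq:box}
\bigl\|\sup_{x\in B}G(-2te_1,x)_+\bigr\|+\bigl\|\sup_{x\in B}G(x,2te_1)_+\bigr\|\leq C(Q_t+r^2/t)\,.
\end{equation}
If~$u$ and~$v$ range over two balls of radius~$r$ whose centers are at distance~$4t$, then
\begin{equation}\label{eq:balls}
\bigl\|\sup_{u,v}|X(u,v)|\bigr\|\leq C(Q_t+r^2/t)\,.
\end{equation}
\end{lemma}

\begin{proof}
For~$x\in B$, binary expansion gives~$x+2te_1=\sum_{j\geq1}2^{-j}v_j$ with~$v_j\in\{t,3t\}\times\{-r,r\}^{d-1}$. The partial sums define an infinite polygon from~$-2te_1$ to~$x$. Its~$j$th edge is one of~$2^{dj}$ segments, each of length at most~$2^{-j}4dt\leq N$. On these segments, $G-X\leq C2^{-j}r^2/t$ by~\eqref{eq:curv}, and the maximum of~$|X|$ has norm at most~$Cj2^{-2j/5}Q_t$ by~\eqref{eq:record} and~\eqref{eq:max}. Summing over~$j$ bounds the first term in~\eqref{eq:box}. The second is treated in the same way.

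For~\eqref{eq:balls}, we may place the centers at~$-2te_1$ and~$2te_1$. Then~$0\leq G(u,v)-X(u,v)\leq r^2/t$, and
\[
X(-4te_1,4te_1)-G(-4te_1,u)-G(v,4te_1)\leq G(u,v)\leq G(u,0)+G(0,v)\,.
\]
We conclude by~\eqref{eq:record} and translates of~\eqref{eq:box}.
\end{proof}

For a scale~$\ell$, we abbreviate~$w=w_\ell$ and define the \emph{profile}
\begin{equation}\label{eq:profile}
\xi(y,y')\coloneqq\frac{G(u,v)}{Q_\ell}=\frac{T(u,v)-\ell}{Q_\ell}\,,\qquad\text{where }u=(0,wy)\,,\quad v=(\ell,wy')\,,\quad y,y'\in\R^{d-1}\,.
\end{equation}
Let~$D_b\coloneqq\{(y,y'):|y|,|y'|\leq b\}$. We write~$\cL_A$ for the class of~$A$-Lipschitz functions bounded by~$A$.

\begin{lemma}[Confinement and continuity]\label{lem:compact}
For~$b\geq1$ and~$\eta\in(0,1]$, there is~$A=A(b,\eta)\geq b$ such that, for every scale~$\ell$ and for~$N$ large, the following both hold with probability at least~$1-\eta$.
\begin{enumerate}
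\item[(i)] For all~$(y,y')\in D_b$, the near-geodesics from~$u$ to~$v$ lie in the tube~$\{|x^\perp|\leq Aw\}$.
\item[(ii)] On~$D_b$, the profile~$\xi$ is uniformly within~$\eta$ of a function in~$\cL_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:balls} and~\eqref{eq:curv}, $\|\sup_{D_b}|\xi|\|\leq C(b)$.

Let~$t\coloneqq3\Lambda^2\ell\leq N/(8d)$. The near-geodesics in~(i) lie in the ball of radius~$t$ around~$0$. This ball is covered by the boxes~$B_k\coloneqq[-t,t]\times w(k+[-1,1]^{d-1})$ with~$k\in\Z^{d-1}$ and~$w|k|\leq2t$. Let~$p_k^\pm\coloneqq(\pm2t,wk)$. If a near-geodesic from~$u$ to~$v$ contains a point~$x\in B_k$, then~$G(u,x)+G(x,v)\leq G(u,v)+1$, and so
\[
G(p_0^-,p_k^+)+G(p_k^-,p_0^+)\leq G(u,v)+1+G(p_0^-,u)+G(v,p_0^+)+G(p_k^-,x)+G(x,p_k^+)\,.
\]
By~\eqref{eq:curv}, the left side is at least~$c|k|^2Q_\ell+X(p_0^-,p_k^+)+X(p_k^-,p_0^+)$. Hence~\eqref{eq:record} and~\eqref{eq:box} show that~$|k|^2\leq Y_k$, for a variable~$Y_k$ with~$\|Y_k\|\leq C(b)$ that does not depend on~$u$, $v$ or~$x$. The probability that any of the near-geodesics meets~$B_k$ is therefore at most~$2e^{-|k|^2/C(b)}$. Summing over large~$k$ gives~(i), for some~$A_0(b,\eta)\geq b$, with probability at least~$1-\eta/3$.

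Let~$\gamma\in(0,\frac12)$, and let~$x$ and~$x'$ range over the cross-sections of this tube at first coordinates~$\gamma\ell$ and~$(1-\gamma)\ell$. When~(i) holds,
\[
T(u,v)=\min_{x,x'}\bigl\{T(u,x)+T(x,x')+T(x',v)\bigr\}\,.
\]
Cover the ranges of~$u$, $x$, $x'$ and~$v$ by~$(CA_0/\gamma)^d$ balls of radius~$\gamma w$. By~\eqref{eq:balls} and~\eqref{eq:max},
\[
\bigl\|\sup|X(u,x)|+\sup|X(x',v)|\bigr\|\leq C\gamma^{2/5}\log(CA_0/\gamma)\,Q_\ell\,.
\]
For~$\gamma=\gamma(b,\eta)$ small, the sum of the two suprema is thus at most~$\eta Q_\ell$ with probability at least~$1-\eta/3$. On both events, $\xi$ is within~$\eta$ of
\[
Q_\ell^{-1}\min_{x,x'}\bigl\{|x-u|+T(x,x')+|v-x'|-\ell\bigr\}\,.
\]
This function is Lipschitz in each of~$y$ and~$y'$, with constant~$2A_0w^2/(\gamma\ell Q_\ell)=2A_0/\gamma$. By the first line of the proof, it is bounded by~$C(b,\eta)$ outside a further event of probability~$\eta/3$.
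\end{proof}

\section{The noise along a minimizing chain}\label{sec:chain}

In this section we transfer estimates from a fixed place to the places chosen by a minimizer. Let~$\ell$ be a scale and~$K\geq1$ an integer. Among the sequences~$u_i=(i\ell,wy_i)$, $0\leq i\leq K$, with~$y_0=y_K=0$, the \emph{minimizing chain} is the lexicographically first one that minimizes~$\sum_iT(u_i,u_{i+1})$. It exists by continuity and coercivity. Every curve from~$0$ to~$K\ell e_1$ crosses the intermediate hyperplanes in order, so
\begin{equation}\label{eq:sum}
X_{K\ell}=\sum_{i=0}^{K-1}G(u_i,u_{i+1})\,.
\end{equation}
Let~$\Delta_i\coloneqq|y_{i+1}-y_i|$ and~$z_i\coloneqq(i,\lfloor y_i\rfloor)$. The sites~$z_0,\ldots,z_{K-1}$ form a path of length~$L\leq CK+\sum_i\Delta_i$. Let~$I$ be uniform on~$\{0,\ldots,K-1\}$ and independent of~$(\omega,\omega')$.

Given a function or an event~$Y$ of~$(\omega,\omega')$ and a site~$z=(i,k)$, we write~$Y^z$ for~$Y$ computed with the origin moved to~$(i\ell,wk)$. Thus
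\begin{equation}\label{eq:window}
G(u_i,u_{i+1})/Q_\ell=\xi^{z_i}\bigl(y_i-\lfloor y_i\rfloor,\,y_{i+1}-\lfloor y_i\rfloor\bigr)\,,\qquad\text{and this argument lies in }D_{d+\Delta_i}\,.
\end{equation}
We call~$Y$ \emph{local} if it is determined by the two noises in~$\{|x\cdot e_1|\leq3\Lambda^3\ell\}$. The field~$(Y^z)_z$ then has the independence required in Lemma~\ref{lem:path}, with~$n\coloneqq\lceil7\Lambda^3\rceil$. For~$N$ large, the restriction of~$\xi$ to a fixed~$D_b$ is local. So is
\[
W\coloneqq\sup\Bigl\{\bigl(|X(u,v)|/Q_\ell-|y'-y|^{1/4}\bigr)_+:\ y\in[0,1]^{d-1},\ |v-u|\leq2\Lambda\ell\Bigr\}\,,
\]
with~$u$ and~$v$ as in~\eqref{eq:profile}. Applying~\eqref{eq:balls} with~$y'$ in each cube~$k+[0,1]^{d-1}$ gives
\[
\Pp[W>\lambda]\leq C\sum_{k\in\Z^{d-1}}e^{-c(\lambda+|k|^{1/4})}\,,\qquad\text{so that}\qquad\|W\|\leq C\,.
\]
For~$N$ large, every step of the chain satisfies
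\begin{equation}\label{eq:step}
G(u_i,u_{i+1})/Q_\ell\geq\Delta_i-W^{z_i}-C\,.
\end{equation}
Indeed, if~$|u_{i+1}-u_i|\leq2\Lambda\ell$, then~\eqref{eq:curv} bounds the left side below by~$c\Delta_i^2-\Delta_i^{1/4}-W^{z_i}$. Otherwise, $G(u_i,u_{i+1})\geq|u_{i+1}-u_i|/(2\Lambda)\geq Q_\ell\Delta_i$, because~$Q_\ell\ll w$.

\begin{lemma}\label{lem:transfer}
Let~$\beta\coloneqq1/(2d+2)$. For~$N$ large, the following hold for all~$K$ simultaneously. First,
\begin{equation}\label{eq:energy}
|X_{K\ell}|/Q_\ell+\sum_i\Delta_i\leq CK+Y\qquad\text{for some~$Y\geq0$ with }\|Y\|\leq C\,.
\end{equation}
Second, for every~$\eta\in(0,1]$ and every local event~$E$ with~$\Pp[E]\leq\eta$,
\begin{equation}\label{eq:transfer}
\Pp[E^{z_I}]+\Pp[\Delta_I>1/\eta]\leq C\eta^{2\beta}\,.
\end{equation}
In particular, $\E[\Delta_I]\leq C$, and~$\|V^{z_I}\|\leq C\|V\|$ for every local random variable~$V$.
\end{lemma}

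\begin{proof}
Fix~$c_1>0$ with~$\E[e^{c_1W}]\leq2$, and let~$\delta\coloneqq\min\{\delta_0,c_1/(2n)\}$. For a large constant~$C_1$, Lemma~\ref{lem:path} applies to~$Z(z)=c_1(W^z-C_1)_+$. It shows that each random path satisfies
\[
\sum_iW^{z_i}\leq C_1K+L/2+Y'\qquad\text{for some~$Y'\geq0$ with }\|Y'\|\leq C\,.
\]
For the path of the minimizing chain, \eqref{eq:sum} and~\eqref{eq:step} then give~$X_{K\ell}/Q_\ell\geq\frac12\sum_i\Delta_i-CK-Y'$. For the straight path, we get~$X_{K\ell}/Q_\ell\leq\sum_iW^{(i,0)}\leq CK+Y''$ with~$\|Y''\|\leq C$. These two bounds prove~\eqref{eq:energy}. Consequently~$\E[L]\leq CK$ and~$\E[\Delta_I]\leq C$, and so~$\Pp[\Delta_I>1/\eta]\leq C\eta$.

Now take~$Z(z)=\mathbf1_{E^z}$ and~$\delta\coloneqq(2\eta)^{2\beta}$. We may assume that~$\delta\leq\delta_0$, as~\eqref{eq:transfer} is trivial otherwise. Lemma~\ref{lem:path} and Jensen's inequality give
\[
(K/n)\,\Pp[E^{z_I}]\leq\delta\,\E[L]+C\delta\leq C\delta K\,.
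\]
This proves~\eqref{eq:transfer}. For the last claim, apply it to the events~$\{|V|>\lambda\}$.
\end{proof}

\section{A gain of variance by sliding slabs}\label{sec:gain}

In this section we prove~\eqref{eq:a}--\eqref{eq:d} and deduce that the variance is small. Fix a scale~$s$, and let~$F\coloneqq T(0,se_1)$. For a fixed integer~$K\geq2$, we use the notation of Section~\ref{sec:chain} at the scale~$\ell\coloneqq s/K$. Let~$\Sigma_i\coloneqq[i\ell,(i+1)\ell)\times\R^{d-1}$ for~$0\leq i<K$, with the first and last of these slabs extended to half-spaces, so that they partition~$\R^d$.

For a noise~$\widetilde\omega$, let~$F_i(\widetilde\omega)$ be the value of~$F$ after~$\omega$ is replaced by~$\widetilde\omega$ in~$\Sigma_i$. With~$\tau_h$ the translation by~$he_2$, define
\[
\cR_K\coloneqq\frac1{Q_s^2}\sum_i\E\bigl[(F_i(\omega')-F)_+^2\bigr]\qquad\text{and}\qquad\cS_K(h)\coloneqq\frac1{Q_s^2}\sum_i\E\bigl[(F_i(\tau_h\omega)-F)^2\bigr]\,.
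\]
The first lemma uses only that the noises in the slabs are independent and that their laws are invariant under~$\tau_h$.

\begin{lemma}\label{lem:orthogonal}
We have~$\Var[F]\leq Q_s^2\cR_K$, and~\eqref{eq:d} holds for all integers~$K,k\geq2$ and all~$h\in\R$.
\end{lemma}

\begin{proof}
Let~$\E_i$ integrate out the noise in~$\Sigma_i$. We use the orthogonal decomposition of Hoeffding and Efron--Stein~\cite{ES},
\[
F=\sum_PF^P\,,\qquad F^P\coloneqq\prod_{i\in P}(1-\E_i)\prod_{i\notin P}\E_i\,F\,,
\]
where~$P$ runs over the sets of slabs. By exchangeability,
\[
Q_s^2\cR_K=\sum_i\E[(F-\E_iF)^2]=\sum_P|P|\,\E[(F^P)^2]\geq\Var[F]\,.
\]

For~\eqref{eq:d}, we decompose~$F$ over the~$kK$ narrow slabs, and regard each of the~$K$ wide slabs as a set~$J$ of narrow ones. In~$\cR_K$, the weight of~$P$ is now the number of wide slabs that it meets. Therefore
\[
Q_s^2(\cR_{kK}-\cR_K)=\sum_P\sum_J(|P\cap J|-1)_+\,\E[(F^P)^2]\,.
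\]
Applying~$\tau_h$ to the noise in the~$i$th narrow slab defines a unitary operator~$U_i$ on~$L^2$. Sliding the wide slab~$J$ corresponds to~$U_J\coloneqq\prod_{i\in J}U_i$. These operators commute with each other and with every~$\E_j$, so both~$\cS_{kK}(h)$ and~$\cS_K(h)$ split into sums over~$P$. It remains to check that, for each~$P$ and~$J$,
\[
\sum_{i\in J}\E\bigl[(U_iF^P-F^P)^2\bigr]\leq\E\bigl[(U_JF^P-F^P)^2\bigr]+8(|P\cap J|-1)_+\,\E[(F^P)^2]\,.
\]
Since~$U_iF^P=F^P$ for~$i\notin P$, this is an equality if~$|P\cap J|\leq1$. If~$|P\cap J|\geq2$, the left side is at most~$4|P\cap J|\,\E[(F^P)^2]$, which is at most the last term.
\end{proof}

To estimate~$F_i(\widetilde\omega)$, we splice a new crossing of~$\Sigma_i$ into the old near-geodesic. We must check that neither curve lingers near the faces of the slab. This is a straightness argument in the manner of~\cite{HN} and~\cite[Lemma~2.3]{AB}, for which two lengths suffice.

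\begin{lemma}[Splicing]\label{lem:splice}
Fix~$K$ and~$\eta\in(0,1]$. Let~$\widetilde\omega$ be a copy of~$\omega$, coupled to it in any way, with passage times~$\widetilde T$. Outside an event of probability~$o(Q^2/N^2)$, every~$i$ satisfies~$|u_{i+1}-u_i|\leq2\ell$ and
\[
F_i(\widetilde\omega)-F\leq\widetilde T(u_i,u_{i+1})-T(u_i,u_{i+1})+C\eta Q_\ell\,.
\]
\end{lemma}

\begin{proof}
Let~$\kappa\coloneqq Q/N$, $r\coloneqq\eta Q_\ell$ and~$R\coloneqq(NQ)^{1/2}$, so that~$\kappa\to0$ and~$1\ll r\ll R\ll\ell$. We work on the event that, for both noises and all~$x,x'$ in the ball of radius~$N/2$ around~$0$,
\[
|X(x,x')|\leq R/1000\,,\qquad\text{and}\qquad|X(x,x')|\leq r/1000\quad\text{if }|x-x'|\leq\Lambda R\,.
\]
Since~$Q_{2\Lambda R}\leq C\kappa^{1/5}Q$, both~$R/Q$ and~$r/Q_{2\Lambda R}$ exceed~$\kappa^{-1/6}$ for~$N$ large. The ball has a~$cr$-net of at most~$\kappa^{-2d}$ points, and~$X$ is Lipschitz. By~\eqref{eq:record}, the event therefore fails with probability at most~$C\kappa^{-4d}\exp(-c\kappa^{-1/6})=o(\kappa^2)$.

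Let~$\pi$ be a near-geodesic in the ball for either noise, of cost at least~$R$, parametrized by its cost. The length of a chord~$\pi(t')-\pi(t)$ differs from its \emph{duration}~$t'-t$ by at most~$R/500$, and by at most~$r/500$ if~$t'-t\leq R$. Suppose that these errors are at most~$\sigma$ on all subintervals of~$[a,a']$, and let~$e$ be the direction of~$\pi(a')-\pi(a)$. For~$[t,t']\subseteq[a,a']$,
\[
e\cdot(\pi(t')-\pi(t))\geq|\pi(a')-\pi(a)|-|\pi(t)-\pi(a)|-|\pi(a')-\pi(t')|\geq t'-t-3\sigma\,.
\]
If~$t'-t\geq500\sigma$, the chord thus makes an angle at most~$\arccos\frac{497}{501}<\frac17$ with~$e$. We use this on the whole of~$\pi$, and then on intervals of duration~$R$. The angle with the chord of the whole curve is at most~$\frac17$ for chords of duration at least~$R$, and at most~$\frac27$ for chords of duration~$r$.

Take for~$\pi$ a near-geodesic from~$0$ to~$se_1$ through the minimizing chain. Then~$u_{i+1}-u_i$ makes an angle at most~$\frac17$ with~$e_1$, and so~$|u_{i+1}-u_i|\leq2\ell$. Let~$\widetilde\pi$ be a near-geodesic for~$\widetilde\omega$ from~$u_i$ to~$u_{i+1}$. Both curves lie in the ball, since~$s\leq N/K_0$. Their chords of duration~$r$ make angles at most~$\frac37$ with~$e_1$, and hence advance the first coordinate by at least~$r/2$. It follows that all their chords of duration at least~$Cr$ advance it by more than one.

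Now follow~$\pi$ up to~$u_i$, then~$\widetilde\pi$, and then~$\pi$ from~$u_{i+1}$. Discard arcs of duration~$Cr$ on either side of the two junctions. What remains of~$\pi$ is at distance more than one from~$\Sigma_i$, and what remains of~$\widetilde\pi$ is at distance more than one from its complement. These parts keep their costs in the spliced noise, and the discarded arcs cost at most~$Cr$ in any noise. Hence~$F_i(\widetilde\omega)\leq F-T(u_i,u_{i+1})+\widetilde T(u_i,u_{i+1})+2+Cr$.
\end{proof}

The next lemma turns a comparison of profiles at the origin into a bound on the sum over all slabs. It is the only place where we use that~$\alpha\to\frac12$.

\begin{lemma}\label{lem:replace}
Fix~$K$, $M$ and~$\eta\in(0,1]$, and let~$b\coloneqq d+1/\eta$. Let each of~$\omega_1,\ldots,\omega_M$ be of the form~$\tau_h\omega$ or~$\tau_h\omega'$ with~$h$ deterministic, and let~$\xi_m$ be the profile of~$\omega_m$. For~$N$ large, if
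\begin{equation}\label{eq:compare}
\Pp\bigl[\min_m\xi_m\leq\xi+\eta\text{ on }D_b\bigr]\geq1-\eta\,,
\end{equation}
then
\begin{equation}\label{eq:replace}
\sum_i\E\bigl[\min_m(F_i(\omega_m)-F)_+^2\bigr]\leq C\eta^\beta Q_s^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Write~$T_m$ and~$W_m$ for~$T$ and~$W$ computed with~$\omega_m$, and let
\[
V\coloneqq Q_\ell^{-1}\min_m\bigl(T_m(u_I,u_{I+1})-T(u_I,u_{I+1})\bigr)_+\mathbf1_{\{|u_{I+1}-u_I|\leq2\ell\}}\,.
\]
Since~$V\leq W^{z_I}+W_1^{z_I}+2\Delta_I^{1/4}$, Lemma~\ref{lem:transfer} gives~$\E[V^4]\leq C$. The event in~\eqref{eq:compare} is local, so~\eqref{eq:window} and~\eqref{eq:transfer} give~$\Pp[V>\eta]\leq C\eta^{2\beta}$. By the Cauchy--Schwarz inequality, $\E[V^2]\leq C\eta^\beta$.

We apply Lemma~\ref{lem:splice} to each~$\omega_m$, and use~$|F_i(\omega_m)-F|\leq\Lambda N$ on the exceptional events. This bounds the left side of~\eqref{eq:replace} by~$C\eta^\beta KQ_\ell^2+o(Q^2)$. Finally, $KQ_\ell^2=K^{1-2\alpha}Q_s^2\leq2Q_s^2$ for~$N$ large, and~$Q_s/Q$ stays bounded below.
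\end{proof}

Three choices of the noises~$\omega_m$ give the three remaining bounds.

\begin{lemma}\label{lem:three}
For each~$\delta>0$ there are~$\theta,H>0$ and an integer~$M\geq1$ such that~\eqref{eq:a}, \eqref{eq:b} and~\eqref{eq:c} hold for every fixed~$K\geq2$ and for~$N$ large.
\end{lemma}

\begin{proof}
For~\eqref{eq:a}, use Lemma~\ref{lem:replace} with the single noise~$\omega'$ and with~$\eta=1$, for which~\eqref{eq:compare} is vacuous.

Now choose~$\eta$ so that the factor~$C\eta^\beta$ in~\eqref{eq:replace} is at most~$\delta/2$. Let~$b\coloneqq d+1/\eta$, let~$A\coloneqq A(b+1,\eta/4)$ be given by Lemma~\ref{lem:compact}, and let~$\Omega$ be the event of that lemma.

For~\eqref{eq:b}, let~$\theta\coloneqq\eta/(4A)$ and~$|h|\leq\theta w$. The profile of~$\tau_h\omega$ is~$\xi$ with each argument moved by at most~$\theta$. On~$\Omega$, it is within~$\eta/2+2A\theta=\eta$ of~$\xi$ on~$D_b$. Hence~\eqref{eq:replace} bounds the contribution of the positive parts to~$\cS_K(h)$ by~$\delta/2$. Sliding a slab preserves the law of the noise, so the negative parts for~$h$ have the laws of the positive parts for~$-h$. This proves~\eqref{eq:b}.

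For~\eqref{eq:c}, let~$H\coloneqq3A$ and~$\omega_m\coloneqq\tau_{mHw}\omega'$. Let~$\bar\xi$ and~$\bar\xi_m$ be the profiles of~$\omega$ and~$\omega_m$ on~$D_b$, computed using only curves in the tube~$\{|x^\perp|\leq Aw\}$. Then~$\bar\xi_m\geq\xi_m$ always, and~$\bar\xi=\xi$ on~$\Omega$. The~$\bar\xi_m$ depend on~$\omega'$ in disjoint tubes, so~$\bar\xi,\bar\xi_1,\ldots,\bar\xi_M$ are independent and identically distributed continuous functions.

By the Arzel\`a--Ascoli theorem, the continuous functions on~$D_b$ within~$\eta/4$ of~$\cL_A$ can be partitioned into~$\nu=\nu(\eta)<\infty$ Borel classes of uniform diameter at most~$\eta$. Let~$p_j$ be the probability that~$\bar\xi$ lies in the~$j$th class. The probability that~$\bar\xi$ lies in a class containing no~$\bar\xi_m$ is
\[
\sum_{j=1}^\nu p_j(1-p_j)^M\leq\frac\nu M\,.
\]
Hence~\eqref{eq:compare} holds with~$M\coloneqq\lceil2\nu/\eta\rceil$. By the triangle inequality,
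\[
(F_i(\omega')-F)_+^2\leq2\min_m(F_i(\omega_m)-F)_+^2+2\sum_{m=1}^M\bigl(F_i(\omega_m)-F_i(\omega')\bigr)^2\,.
\]
The difference~$F_i(\omega_m)-F_i(\omega')$ has the law of~$F_i(\tau_{mHw}\omega)-F$. Taking expectations, summing over~$i$ and using~\eqref{eq:replace}, we obtain~\eqref{eq:c}.
\end{proof}

\begin{proposition}\label{prop:gain}
For every scale~$s$, we have~$\Var[X_s]=o(Q_s^2)$.
\end{proposition}

\begin{proof}
Let~$\delta>0$. Take~$H$ and~$M$ from Lemma~\ref{lem:three} for~$\delta$, and take~$\theta$ from the same lemma for~$\delta/M$. Fix an integer~$k\geq2$ with~$\theta k^{1/2}\geq MH$, so that~$MHw_{s/(kK)}\leq\theta w_{s/K}$ for every~$K$. We apply~\eqref{eq:c} with~$kK$ slabs, then~\eqref{eq:d} to each of its~$M$ terms, and then~\eqref{eq:b} with~$K$ slabs. This gives~\eqref{eq:telescope} for every fixed~$K\geq2$ and for~$N$ large. Averaging over~$K=k,k^2,\ldots,k^j$ and using~\eqref{eq:a}, we find that
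\[
\limsup\frac{\Var[X_s]}{Q_s^2}\leq3\delta+\frac{16M}j\limsup\cR_{k^{j+1}}\leq3\delta+\frac{CM}j\,.
\]
Let~$j\to\infty$ and then~$\delta\to0$.
\end{proof}

\section{The mean and the end of the proof}\label{sec:mean}

In this section we pass from the variance to the mean, and then prove Proposition~\ref{prop:record}.

\begin{lemma}\label{lem:mean}
The scale~$\ell\coloneqq N/(2K_0)$ satisfies~$\E[X_\ell]=o(Q_\ell)$.
\end{lemma}

\begin{proof}
Let~$a\coloneqq\E[X_\ell]/((1+\Lambda)Q_\ell)$, which lies in~$[0,1]$. For~$r\geq\ell$, the number~$g\coloneqq\E[T(0,re_1)]-\ell$ is at least~$r-\ell$, and so~$\E[X_\ell]\leq g+\Lambda(r-\ell)\leq(1+\Lambda)g$. By rotational invariance, $\E[\xi(y,y')]\geq a$ for all~$y$ and~$y'$. For fixed~$y$ and~$y'$, the distance~$|v-u|$ in~\eqref{eq:profile} lies in~$[\ell,2\ell]$ for~$N$ large. It is thus a scale, and Proposition~\ref{prop:gain} gives~$\Var[\xi(y,y')]\to0$.

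Fix~$\eta\in(0,1]$, and let~$b\coloneqq d+1/\eta$ and~$A\coloneqq A(b,\eta/4)$. With probability tending to one, $\xi\geq a-\eta/4$ on a fixed finite~$\eta/(4A)$-net of~$D_b$. By Lemma~\ref{lem:compact}(ii), for~$N$ large,
\[
\Pp[\xi\geq a-\eta\text{ on }D_b]\geq1-\eta\,.
\]
Consider the minimizing chain with any number~$K$ of steps. By~\eqref{eq:window} and~\eqref{eq:transfer}, the variable~$G(u_I,u_{I+1})/Q_\ell$ is at least~$a-\eta$ outside an event of probability at most~$C\eta^{2\beta}$. By~\eqref{eq:step}, it is always at least~$-W^{z_I}-C$, and~$\|W^{z_I}\|\leq C$. Hence~\eqref{eq:sum} and the Cauchy--Schwarz inequality give
\[
\frac{\E[X_{K\ell}]}{KQ_\ell}=\frac{\E[G(u_I,u_{I+1})]}{Q_\ell}\geq a-C\eta^\beta\,.
\]
The threshold on~$N$ does not depend on~$K$, so we may let~$K\to\infty$ with~$N$ fixed. The left side tends to zero, because~$\mu=1$. Thus~$a\leq C\eta^\beta$ for~$N$ large, and~$\eta$ was arbitrary.
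\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:record}]
For~$\ell=N/(2K_0)$, Proposition~\ref{prop:gain} and Lemma~\ref{lem:mean} give~$\E[|X_\ell|]=o(Q)$. The variable~$X_N$ has nonnegative mean and is at most a sum of~$2K_0$ copies of~$X_\ell$. Therefore
\[
\E[|X_N|]\leq2\,\E[(X_N)_+]\leq4K_0\,\E[|X_\ell|]=o(Q)\,,
\]
and~$e^{|X_N|/Q}\to1$ in probability. For a fixed~$K\geq K_0$, the bound~\eqref{eq:energy} at the scale~$N/K$ gives
\[
|X_N|/Q\leq K^{-2/5}(CK+Y)\qquad\text{with }\|Y\|\leq C\,.
\]
Taking for~$K$ a large constant, we get~$\E[e^{2|X_N|/Q}]\leq C$ for~$N$ large. Hence~$e^{|X_N|/Q}$ is uniformly integrable, and its mean tends to one.
\end{proof}

\end{document}
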